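\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\dfn}{\stackrel{\Delta}{=}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\bY}{\boldsymbol{Y}}
\newcommand{\bZ}{\boldsymbol{Z}}
\newcommand{\bE}{\boldsymbol{E}}
\newcommand{\calA}{{\cal A}}
\newcommand{\calB}{{\cal B}}
\newcommand{\calC}{{\cal C}}
\newcommand{\calD}{{\cal D}}
\newcommand{\calI}{{\cal I}}
\newcommand{\calJ}{{\cal J}}
\newcommand{\calS}{{\cal S}}
\newcommand{\calX}{{\cal X}}
\newcommand{\calY}{{\cal Y}}
\newcommand{\Inf}{\mathrm{Inf}}
\allowdisplaybreaks

\begin{document}
\title{A Strong Converse for Mismatched Decoding via Binning}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a discrete memoryless channel whose decoder maximizes a prescribed additive metric, and ask whether tolerating a large probability of error can increase the achievable rate. We show that it cannot. (i) For every channel and every metric, the mismatch $\epsilon$--capacity is the same for all $\epsilon\in(0,1)$. More precisely, a code of length $n$ whose probability of correct decoding is bounded away from zero contains a reliable subcode that carries only $O(n/\ln n)$ nats less. (ii) Under a condition that covers finite metrics on binary--input channels, all rational metrics, and erasures--only decoding, the error probability tends to one above the mismatch capacity along every sequence of block lengths. For channels with positive transition probabilities, it does so exponentially fast. The proofs need no formula for the capacity. They have a parallel in Merhav's analysis of bin index decoding: the code is split into a subexponential number of bins, so that the codewords that cause errors lie outside the correct bin. Result (i) is also extended to channels with intersymbol interference and to sliding--window metrics.
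\end{abstract}

\section{Introduction}

Many receivers rank the codewords by a score other than the true likelihood, because the channel is not known accurately or because a simpler score is cheaper to compute. The largest rate at which such a receiver can operate reliably is called the {\it mismatch capacity}. Random coding yields lower bounds on it \cite{CK81}, \cite{Hui83}, \cite{KS93}, \cite{MKLS94}, which can be improved by product--space and multiuser constructions \cite{CN95}, \cite{Lapidoth96}. Single--letter upper bounds were found much later \cite{KG21}, \cite{SB22}. The capacity itself is unknown in general, and it includes the zero--error capacity and the erasures--only capacity as special cases \cite{CN95}. See \cite{SGSM20} for a survey and \cite{Scarlett26} for a recent account.

Specifically, given a metric $d$, a codebook $\{\bx_1,\ldots,\bx_M\}$ and a channel output $\by=(y_1,\ldots,y_n)$, the decoder outputs
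\begin{equation}
\label{dec}
\hat{m}(\by)=\mbox{argmax}_{1\le m\le M}\sum_{i=1}^n d(x_{m,i},y_i).
\end{equation}
The designer is free to choose the codebook, but not the decoding rule. This paper asks whether the mismatch capacity obeys a {\it strong converse}. If an error probability of $0.99$ is acceptable, can decoder (\ref{dec}) support a higher rate than it supports with vanishing error probability?

For maximum likelihood (ML) decoding, Wolfowitz \cite{Wolfowitz57} showed that it cannot, and Ahlswede and Dueck \cite{AD76} showed that a bad code always contains a good subcode of almost the same rate. The first argument uses the capacity formula, and the second relies on the freedom to redesign the decoding regions. Neither is available under mismatch, where the question has, to our knowledge, remained open. Asadi Kangarshahi and Guill\'en i F\`abregas \cite{KG21} proved that the error probability tends to one above their upper bound, but this says nothing about rates between the capacity and that bound. Somekh-Baruch \cite{SB15} gave information--spectrum conditions equivalent to the strong converse, which leaves the task of verifying them. The multi--letter converses of \cite{SB18} and \cite{MG26} concern other decoders (margin, threshold or stochastic), or assume that the error probability vanishes sufficiently fast.

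Our main result is that, for every discrete memoryless channel and every additive metric, the $\epsilon$--capacity does not depend on $\epsilon$. In fact, at each block length, the optimal error probability climbs from near zero to near one within a rate window of width $O(1/\ln n)$, and the implied constant does not depend on the metric.

A related phenomenon appears in Merhav's study of bin index decoding \cite{Merhav14}. He showed that when a random code is split into bins, decoding just the index of the bin has the same error exponent as decoding the whole message, even if the number of bins is subexponential. His explanation is that an error is caused by a few exceptional codewords, which dominate the scores of their bins and are unlikely to share a bin with the transmitted codeword. Our argument runs in the opposite direction. If the codewords that cause errors lie outside the correct bin, then {\it a single bin is a reliable code}. If, in addition, there are only $e^{o(n)}$ bins, then this code has the same rate as the original one. Thus a strong converse follows if every code can be binned in this way.

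Random bins do the job as long as the offending codewords are few. Under mismatch, however, exponentially many codewords may overtake the correct one together, and then some of them share its bin (see Section 6). We therefore refine the bins by requiring the codewords of a bin to agree on a small set of coordinates. Because the metric is additive, the channel outputs at these coordinates have no effect on comparisons inside the bin, and so they may be replaced by the most favorable values. This is exactly the power of a coalition in collective coin flipping \cite{BL90}, and Kahn, Kalai and Linial \cite{KKL88} showed that a coalition of $O(n/\ln n)$ coordinates can turn an event of constant probability into an almost sure one.

One further issue is specific to mismatched decoding. It is not obvious that the best rate converges as $n\to\infty$, since in a concatenated code, a wrong codeword may gain more score in a few blocks than it loses in all the others. Convergence is needed for the strong converse in the sense of Wolfowitz, namely, that the error probability tends to one along {\it every} sequence of block lengths. Our second result establishes this for a wide class of channels and metrics. We do not prove it for all of them.

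The paper is organized as follows. Section 2 fixes the notation, and Section 3 defines the problem and states the results. Sections 4 and 5 contain the proofs, and Section 6 discusses them. Section 7 extends the main result to channels and metrics with memory.

\section{Notation Conventions}

Capital letters denote random variables, lower case letters their values, and calligraphic letters sets. Vectors of length $n$ are written in bold face. Probability and expectation are denoted by $\Pr\{\cdot\}$ and $\bE\{\cdot\}$, and $\calI\{\cdot\}$ is an indicator function. We write $[u]_+=\max\{0,u\}$, and a maximum over an empty set is $-\infty$. Logarithms are natural, $h(\cdot)$ is the binary entropy function, and $D(\cdot\|\cdot)$ is the relative entropy. The type of a vector is its empirical distribution. For a function $f$ on a probability space, $\|f\|_p=(\bE|f|^p)^{1/p}$.

\section{Problem Formulation and Main Results}

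Let $W$ be a discrete memoryless channel with finite input alphabet $\calX$ and finite output alphabet $\calY$. Let $\mu$ be the minimum of $1/2$ and all the positive transition probabilities $W(y|x)$. A metric is a function $d:\calX\times\calY\to[-\infty,\infty)$, extended to vectors by $d(\bx,\by)=\sum_i d(x_i,y_i)$. As is customary, we assume that $d(x,y)$ is finite whenever $W(y|x)>0$.

A code is a list $\calC=(\bx_1,\ldots,\bx_M)$ of vectors in $\calX^n$. The message $I$ is uniform over $\{1,\ldots,M\}$, and $\bY$ is the channel output when $\bx_I$ is sent. The number of {\it rivals} of message $m$ at output $\by$ is
\begin{equation}
N_m(\by)\dfn\sum_{m'\ne m}\calI\{d(\bx_{m'},\by)\ge d(\bx_m,\by)\}.
\end{equation}
Decoding is correct if $N_I(\bY)=0$, so ties count as errors (see Section 6 for random tie breaking). More generally, decoding with a list of size $L$ is correct if $N_I(\bY)<L$. The {\it success probability} of codeword $m$ is $\Pr\{N_m(\bY)=0|I=m\}$. A subcode is always decoded on its own, so passing to a subcode never decreases the success probability of a retained codeword.

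For $0<\epsilon<1$, let $M^*(n,\epsilon)$ be the largest size of a code of length $n$ with average error probability at most $\epsilon$. It is finite, because a repeated codeword is never decoded correctly. The $\epsilon$--capacity and its optimistic version are
\begin{equation}
C(\epsilon)\dfn\liminf_{n\to\infty}\frac{\ln M^*(n,\epsilon)}{n},\qquad
\overline{C}(\epsilon)\dfn\limsup_{n\to\infty}\frac{\ln M^*(n,\epsilon)}{n}.
\end{equation}
The mismatch capacity is $C\dfn\lim_{\epsilon\downarrow 0}C(\epsilon)$, and similarly $\overline{C}\dfn\lim_{\epsilon\downarrow 0}\overline{C}(\epsilon)$. Finally, let $P_e^*(n,R)$ be the smallest average error probability of a code of length $n$ with at least $e^{nR}$ codewords, and let
\begin{equation}
R_n\dfn\frac{1}{n}\ln M^*(n,1/2).
\end{equation}

\begin{theorem}
There is a constant $K$, depending only on $|\calX|$ and $\mu$, with the following property. Let $n\ge 2$ and $L\ge 1$ be integers, let $0<\alpha\le 1$ and $0<\epsilon\le 1/2$, and let $d$ be any metric. Every code of length $n$ and size $M$ with $\Pr\{N_I(\bY)<L\}\ge\alpha$ has a subcode whose maximal error probability is at most $\epsilon$ and whose size $M'$ satisfies
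\begin{equation}
\label{main}
\ln M'\ge\ln M-\ln L-\frac{Kn}{\ln n}\ln\frac{1}{\alpha\epsilon}.
\end{equation}
\end{theorem}

\begin{corollary}
For every channel, every metric and every $\epsilon\in(0,1)$,
\begin{equation}
\label{sc}
C(\epsilon)=C=\liminf_{n\to\infty}R_n,\qquad
\overline{C}(\epsilon)=\overline{C}=\limsup_{n\to\infty}R_n.
\end{equation}
Moreover, for every $n\ge2$,
\begin{align}
P_e^*(n,R)&\le 2n^{-(R_n-R)/K} &&\mbox{if } R<R_n,\label{below}\\
P_e^*(n,R)&\ge 1-2n^{-(R-R_n)/K} &&\mbox{if } R>R_n.\label{above}
\end{align}
\end{corollary}

The corollary follows from the case $L=1$. For $\epsilon\le1/2$, we have $M^*(n,\epsilon)\le e^{nR_n}\le M^*(n,1-\epsilon)$. By (\ref{main}) with $\alpha=\epsilon$, the logarithms of the two outer terms differ by $O(n/\ln n)$, which gives (\ref{sc}). For (\ref{below}), take $\alpha=1/2$ and let $\epsilon$ be the right--hand side; if that exceeds $1/2$, there is nothing to prove. For (\ref{above}), take $\epsilon=1/2$, use $\ln M'\le nR_n$, and solve (\ref{main}) for $\alpha$.

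By (\ref{above}), $P_e^*(n,R)\to1$ for every $R>\overline{C}$. Our second result identifies $\overline{C}$ with $C$. For a finite--valued metric, define
\begin{equation}
\gamma(a,b)\dfn\max_{y:~W(y|a)>0}[d(b,y)-d(a,y)],\qquad
\Gamma(\bx,\bx')\dfn\sum_{i=1}^n\gamma(x_i,x_i').
\end{equation}
Thus $\Gamma(\bx,\bx')$ is the largest lead that $\bx'$ can have over $\bx$ when $\bx$ is sent. We say that the {\it gap condition} holds if $d$ is finite--valued and there is $\kappa>0$ such that
\begin{equation}
\label{gap}
\Gamma(\bx,\bx')\notin(-\kappa,0)\quad\mbox{for all $n$ and all $\bx,\bx'\in\calX^n$ of the same type.}
\end{equation}
For a finite--valued metric, each of the following is sufficient.
\begin{enumerate}
\item The input is binary. Then $\Gamma$ is an integer multiple of $\gamma(0,1)+\gamma(1,0)$.
\item Some output $y_0$ is reachable from every input. Then $\Gamma(\bx,\bx')\ge\sum_i[d(x_i',y_0)-d(x_i,y_0)]=0$.
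\item The values of $d$ are integer multiples of a common number. This includes erasures--only decoding on any channel, for which $d(x,y)=-\calI\{W(y|x)=0\}$.
\end{enumerate}

\begin{theorem}
(a) Under the gap condition, $\overline{C}=C$, and hence $P_e^*(n,R)\to1$ for every $R>C$.

(b) If $W(y|x)>0$ for all $x$ and $y$, then for every metric and every $R>C$, there is $\theta>0$ such that $P_e^*(n,R)\ge1-e^{-n\theta}$ for all large $n$.
\end{theorem}

\section{Proof of Theorem 1}

The code is binned twice: first at random, and then according to the letters of the codewords at selected coordinates.

\medskip\noindent{\it Random bins.}
This step resembles the symmetry argument of \cite{Merhav14}. Assign the messages independently and uniformly to $2L$ bins. If $N_m(\by)<L$, then with probability at least $1/2$, no rival of $m$ at $\by$ falls in the bin of $m$. Hence there is an assignment for which the success probability of a codeword within its own bin, averaged over the codewords, is at least $\alpha/2$. At least $\alpha M/4$ codewords then have success probability at least
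$$\beta\dfn\alpha/4$$
within their bins. Keep those that belong to the bin containing the most of them. This gives a subcode $\calC_1$ with
\begin{equation}
\label{c1}
|\calC_1|\ge\frac{\alpha M}{8L},
\end{equation}
in which every codeword has success probability at least $\beta$.

In particular, the codewords of $\calC_1$ are distinct. If $\beta<n^{-1/2}$, then
$$\ln|\calC_1|\le n\ln|\calX|\le\frac{2n\ln|\calX|}{\ln n}\ln\frac{1}{\beta},$$
and a single codeword satisfies (\ref{main}) for a suitable $K$. From now on we assume that $\beta\ge n^{-1/2}$.

\medskip\noindent{\it Influences.}
Fix a codeword $\bx$. Let $\Omega_i=\{y:~W(y|x_i)>0\}$, and let $P$ be the law of the channel output on $\Omega=\Omega_1\times\cdots\times\Omega_n$. For $\calA\subseteq\Omega$ and a set of coordinates $\calD$, define
\begin{equation}
\calA^{\calD}\dfn\{\by\in\Omega:~\mbox{some $\by'\in\calA$ agrees with $\by$ outside $\calD$}\}.
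\end{equation}
Note that $(\calA^{\calD})^{\{i\}}=\calA^{\calD\cup\{i\}}$. The line through $\by$ in direction $i$ is the set of vectors in $\Omega$ that agree with $\by$ outside coordinate $i$. Let $\Inf_i(\calA)$ be the probability that the line through $\bY$ in direction $i$ meets both $\calA$ and its complement. The set $\calA^{\{i\}}$ is obtained by filling all such lines, and on each of them the missing part has conditional probability at least $\mu$. Therefore,
\begin{equation}
\label{fill}
\mu\,\Inf_i(\calA)\le P(\calA^{\{i\}})-P(\calA)\le\Inf_i(\calA).
\end{equation}

We need the following form of the Kahn--Kalai--Linial inequality (see \cite{KKL88}, \cite{BKKKL92}, \cite{Talagrand94}). Let $K_0=3+8\ln(3/\sqrt{\mu})$. Then
\begin{equation}
\label{kkl}
\max_i\Inf_i(\calA)\le\frac{1}{\sqrt{n}}\quad\Longrightarrow\quad
\sum_{i=1}^n\Inf_i(\calA)\ge\frac{\ln n}{K_0}P(\calA)[1-P(\calA)].
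\end{equation}
Since our factors are not identical, we include the standard derivation. Every function on $\Omega$ has an orthogonal (Efron--Stein) decomposition $f=\sum_{\calJ}f_{\calJ}$, indexed by sets of coordinates. If $\bE_i$ denotes averaging over coordinate $i$, then $f-\bE_if=\sum_{\calJ\ni i}f_{\calJ}$. Let $T_\rho f=\sum_{\calJ}\rho^{|\calJ|}f_{\calJ}$. The general hypercontractivity theorem \cite[Chapter 10]{ODonnell14} states, for a product of finite probability spaces whose atoms all have probability at least $\mu$, that
\begin{equation}
\|T_\rho g\|_2\le\|g\|_{4/3}\quad\mbox{for every $g$, where }\rho=\mu^{1/4}/\sqrt{3}.
\end{equation}
Let $f$ be the indicator of $\calA$ and let $g_i=f-\bE_if$. Then $|g_i|\le1$, and $g_i$ vanishes outside a set of probability $\Inf_i(\calA)$. Thus $\|g_i\|_2^2\le\Inf_i(\calA)$ and $\|T_\rho g_i\|_2^2\le\Inf_i(\calA)^{3/2}$. For any $r>0$, treating separately the sets with $|\calJ|\le r$ and those with $|\calJ|>r$, we get
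\begin{align}
P(\calA)[1-P(\calA)]=\sum_{\calJ\ne\emptyset}\|f_{\calJ}\|_2^2
&\le\rho^{-2r}\sum_i\|T_\rho g_i\|_2^2+\frac{1}{r}\sum_i\|g_i\|_2^2\nonumber\\
&\le\left(\rho^{-2r}n^{-1/4}+\frac{1}{r}\right)\sum_i\Inf_i(\calA).
\end{align}
Choose $r$ so that $\rho^{-2r}=n^{1/8}$, that is, $1/r=8\ln(3/\sqrt{\mu})/\ln n$. Since $n^{-1/8}\le3/\ln n$, this proves (\ref{kkl}).

\medskip\noindent{\it Selecting the coordinates.}
Let
\begin{equation}
\lambda=\frac{\mu\ln n}{K_0n},\qquad
k=\left\lceil\frac{4}{\lambda}\ln\frac{e}{\beta\epsilon}\right\rceil,
\end{equation}
and draw $J_1,\ldots,J_k$ independently and uniformly from $\{1,\ldots,n\}$. The same draw serves all the codewords.

Fix $\bx\in\calC_1$, and let $\calA\subseteq\Omega$ be the set of outputs at which $\bx$ has no rival in $\calC_1$, so that $P(\calA)\ge\beta$. Starting from $\calD=\emptyset$, perform $k$ rounds, where round $j$ has two steps.
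\begin{enumerate}
\item As long as some coordinate $i$ has $\Inf_i(\calA^{\calD})>n^{-1/2}$, add the smallest such $i$ to $\calD$, and call it a {\it private} coordinate of $\bx$. Let $p_j$ be the value of $P(\calA^{\calD})$ when this stops.
\item Add $J_j$ to $\calD$. Let $p_j+\delta_j$ be the new value of $P(\calA^{\calD})$.
\end{enumerate}
By (\ref{fill}), each private coordinate raises $P(\calA^{\calD})$ by more than $\mu/\sqrt{n}$. Hence $\bx$ has at most $\sqrt{n}/\mu$ private coordinates over all the rounds.

Call round $j$ {\it active} if $p_j<1-\epsilon$. This is determined by $J_1,\ldots,J_{j-1}$. Since $p_j$ is non--decreasing, the active rounds are $1,\ldots,T$ for some $0\le T\le k$. Define
\begin{equation}
\xi_j=\frac{\delta_j}{2p_j(1-p_j)}
\end{equation}
in active rounds, and $\xi_j=0$ otherwise. At the end of step 1, the hypothesis of (\ref{kkl}) holds for $\calA^{\calD}$. By (\ref{fill}) and (\ref{kkl}), the conditional expectation of $\delta_j$ given $J_1,\ldots,J_{j-1}$ is therefore at least $\lambda p_j(1-p_j)$, and so
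\begin{equation}
\label{drift}
\bE\sum_{j=1}^k\xi_j\ge\frac{\lambda}{2}\bE T.
\end{equation}

We next bound the same sum from above. We have $\delta_j\le n^{-1/2}\le\beta\le p_j$ and $\delta_j\le1-p_j$, which imply $\xi_j\le1$. Let $\ell(p)=\ln[p/(1-p)]$. For $j<T$,
\begin{equation}
\ell(p_{j+1})-\ell(p_j)\ge\ln\left(1+\frac{\delta_j}{p_j}\right)-\ln\left(1-\frac{\delta_j}{1-p_j}\right)
\ge\frac{\delta_j}{2p_j}+\frac{\delta_j}{1-p_j}\ge\xi_j.
\end{equation}
If $T\ge1$, the left--hand sides add up to $\ell(p_T)-\ell(p_1)\le\ell(1-\epsilon)-\ell(\beta)\le\ln[1/(\beta\epsilon)]$. Together with $\xi_T\le 1$, this gives
\begin{equation}
\sum_{j=1}^k\xi_j\le\ln\frac{e}{\beta\epsilon},
\end{equation}
which also holds if $T=0$. Comparing with (\ref{drift}), we find that $\bE T\le k/2$. Thus, with probability at least $1/2$, we have $T<k$, in which case the final set $\calD$ satisfies
\begin{equation}
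\label{good}
P(\calA^{\calD})\ge1-\epsilon.
\end{equation}
This is true for each $\bx\in\calC_1$. We can therefore fix $J_1,\ldots,J_k$ so that (\ref{good}) holds for at least half of the codewords of $\calC_1$. Discard the others.

\medskip\noindent{\it The final bins.}
Label each remaining codeword by its private coordinates, its letters at those coordinates, and its letters at $J_1,\ldots,J_k$. The number of labels is at most
\begin{equation}
\label{labels}
|\calX|^k(n|\calX|+1)^{\sqrt{n}/\mu}.
\end{equation}
A bin is the set of codewords with a given label. All its codewords have the same final set $\calD$, and they agree on $\calD$.

Let $\bx$ and $\bx'$ be different codewords in one bin, and let $\calA$ be the set associated with $\bx$. Suppose that $\bx$ is sent and that the output $\by$ lies in $\calA^{\calD}$. Choose $\by'\in\calA$ that agrees with $\by$ outside $\calD$. Both $\by$ and $\by'$ belong to $\Omega$, so the terms indexed by $\calD$ are finite and cancel in the following differences:
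\begin{equation}
\label{cancel}
d(\bx',\by)-d(\bx,\by)=\sum_{i\notin\calD}[d(x_i',y_i)-d(x_i,y_i)]=d(\bx',\by')-d(\bx,\by')<0.
\end{equation}
Thus $\bx$ has no rival in its own bin. By (\ref{good}), every bin has maximal error probability at most $\epsilon$. By (\ref{c1}) and (\ref{labels}), the size $M'$ of the largest bin satisfies
\begin{equation}
\ln M'\ge\ln M-\ln L-\ln\frac{16}{\alpha}-k\ln|\calX|-\frac{\sqrt{n}}{\mu}\ln(n|\calX|+1).
\end{equation}
Since $\alpha\epsilon\le1/2$, each of the last three subtracted terms is at most a constant times $(n/\ln n)\ln[1/(\alpha\epsilon)]$, where the constant depends only on $|\calX|$ and $\mu$. This proves Theorem 1. $\Box$

\section{Proof of Theorem 2}

In both parts, $d$ is finite--valued. Let $\Lambda>0$ be an upper bound on the change in $d(b,y)-d(a,y)$, for any $a$ and $b$, when $y$ is replaced by another letter. We first derive a few facts about bins defined by a random set of coordinates, and then prove the two parts.

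\medskip\noindent{\it Bins defined by a random set.}
Consider a code of size $M$, and let $0\le t<1$. Let $\calS$ contain each coordinate with probability $t$, independently of the other coordinates and of $(I,\bY)$. Let $\calB$ be the bin of all codewords that agree with $\bx_I$ on $\calS$. Given $\calS$ and $\calB$, the transmitted codeword is uniform over $\calB$. For a given $\calS$ there are at most $|\calX|^{|\calS|}$ bins, and $\bE\{\ln(M/|\calB|)|\calS\}$ is the entropy of the bin index. Hence
\begin{equation}
\label{binsize}
\bE\ln|\calB|\ge\ln M-tn\ln|\calX|.
\end{equation}
Let $P_e(\calB)$ be the average error probability of $\calB$, and let $\bar{e}=\bE P_e(\calB)$. The events $\{|\calB|<M|\calX|^{-|\calS|}/8\}$, $\{|\calS|>tn+\sqrt{2n}\}$ and $\{P_e(\calB)>2\bar{e}\}$ have probabilities at most $1/8$, $1/8$ and $1/2$, by counting, Chebyshev's inequality and Markov's inequality, respectively. Thus some bin satisfies
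\begin{equation}
\label{extract}
P_e(\calB)\le2\bar{e},\qquad\ln|\calB|\ge\ln M-(tn+\sqrt{2n})\ln|\calX|-\ln8.
\end{equation}

Now fix the transmitted codeword $\bx$, and write $W_i=W(\cdot|x_i)$. Let $\bZ$ be obtained from $\bY$ by replacing the letters in $\calS$ with a new symbol $*$. The coordinates of $\bZ$ are independent, and $Z_i$ equals $*$ with probability $t$ and $y\in\Omega_i$ with probability $(1-t)W_i(y)$. Denote this law by $P_t$, and the corresponding expectation by $\bE_t$. Define
\begin{equation}
F(\bz)\dfn\max_{\bx'}\sum_{i:~z_i\ne*}[d(x_i',z_i)-d(x_i,z_i)],
\end{equation}
where $\bx'$ ranges over the other codewords that agree with $\bx$ wherever $z_i=*$. Then $F=F(\bZ)$ is the lead of the best wrong codeword in the bin, and an error occurs within the bin if and only if $F\ge0$. Two properties follow from the definition.
\begin{enumerate}
\item[(F1)] Replacing a coordinate of $\bz$ by $*$ cannot increase $F$.
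\item[(F2)] If $\bz$ and $\bz'$ have their stars in the same places and differ in $r$ coordinates, then $F(\bz)\le F(\bz')+\Lambda r$.
\end{enumerate}

\medskip\noindent{\it The expected lead.}
We claim that if $\bx$ has success probability $p>0$ in the original code, then for $t>0$,
\begin{equation}
\label{lead}
\bE_t[F]_+\le\frac{\Lambda}{2t}\ln\frac{1}{p}.
\end{equation}
The proof uses Marton's coupling method \cite{Marton86}. Let $\bY'$ have the law $P_0$ conditioned on $\{F<0\}$, and let $Q_i$ be the conditional law of $Y_i'$ given $Y_1',\ldots,Y_{i-1}'$. By the chain rule, $\sum_i\bE D(Q_i\|W_i)=\ln(1/p)$. Generate the pairs $(Y_i',Z_i)$ in order, each time using a maximal coupling of $Q_i$ and the $i$--th marginal of $P_t$. Then $\bZ$ has the law $P_t$, and given the past, the probability that $Z_i\notin\{*,Y_i'\}$ is
\begin{equation}
\label{couple}
\sum_{y\in\Omega_i}[(1-t)W_i(y)-Q_i(y)]_+\le\frac{D(Q_i\|W_i)}{2t}.
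\end{equation}
To verify this inequality, put $u=Q_i(y)/W_i(y)$. For $0\le u\le1$,
$$[1-t-u]_+\le\frac{(1-u)^2}{4t}\le\frac{u\ln u-u+1}{2t}.$$
For $u>1$, the leftmost expression is zero and the rightmost is non--negative. Multiplying by $W_i(y)$ and summing gives (\ref{couple}).

Let $\bZ'$ be obtained from $\bY'$ by placing stars where $\bZ$ has them. By (F1), $F(\bZ')\le F(\bY')<0$. By (F2), $[F(\bZ)]_+$ is at most $\Lambda$ times the number of coordinates with $Z_i\notin\{*,Y_i'\}$. Taking expectations proves (\ref{lead}).

\medskip\noindent{\it A differential inequality.}
Let $\bz^{i\to y}$ denote $\bz$ with its $i$--th coordinate set to $y$, and let $\phi$ be a real non--decreasing function on $[-\infty,\infty)$. Differentiating the product measure, as in the Margulis--Russo formula \cite{Margulis74}, \cite{Russo81}, gives
\begin{align}
-\frac{\mbox{d}}{\mbox{d}t}\bE_t\phi(F)
&=\sum_{i=1}^n\sum_{y\in\Omega_i}W_i(y)\,\bE_t\{\phi(F(\bZ^{i\to y}))-\phi(F(\bZ^{i\to*}))\}\nonumber\\
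&\ge\mu\,\bE_t\sum_{i=1}^n\max_{y\in\Omega_i}\{\phi(F(\bZ^{i\to y}))-\phi(F(\bZ))\}.\label{russo}
\end{align}
Here we used (F1) twice: each difference in the first line is non--negative, and $F(\bZ^{i\to*})\le F(\bZ)$. Each maximum in (\ref{russo}) is non--negative as well. In particular, $\bE_t\phi(F)$ is non--increasing in $t$.

Suppose that $F(\bz)$ is finite and is attained by $\bx'$. Let $\sigma_i=0$ if $z_i=*$, and let $\sigma_i=\gamma(x_i,x_i')-[d(x_i',z_i)-d(x_i,z_i)]$ otherwise. Then $\sigma_i\ge0$, and
\begin{equation}
\label{slack}
\sum_{i=1}^n\sigma_i=\Gamma(\bx,\bx')-F(\bz),\qquad
\max_{y\in\Omega_i}F(\bz^{i\to y})\ge F(\bz)+\sigma_i.
\end{equation}

\medskip\noindent{\it Part (a).}
The numbers $\sigma_i$ take values in a finite set that depends only on $W$ and $d$. Decrease $\kappa$ in (\ref{gap}), if necessary, so that all their positive values are at least $\kappa$. Consider a code with $M\ge2$ codewords of one type and maximal error probability at most $\epsilon\le1/2$.

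If $-\kappa<F(\bz)<0$, then $\Gamma(\bx,\bx')\ge F(\bz)>-\kappa$, and so $\Gamma(\bx,\bx')\ge0$ by the gap condition. By (\ref{slack}), some $\sigma_i$ is positive, hence at least $\kappa$, and changing that single coordinate makes $F$ positive. Applying (\ref{russo}) with $\phi(u)=\calI\{u\ge0\}$, we get
\begin{equation}
-\frac{\mbox{d}}{\mbox{d}t}P_t\{F\ge0\}\ge\mu P_t\{-\kappa<F<0\}.
\end{equation}
Since $P_0\{F\ge0\}\le\epsilon$, integration and monotonicity in $t$ give
\begin{equation}
tP_t\{F>-\kappa\}\le\int_0^tP_\tau\{F>-\kappa\}\,\mbox{d}\tau\le t\epsilon+\frac{\epsilon}{\mu}\le\frac{2\epsilon}{\mu}.
\end{equation}
Combine this with (\ref{lead}) and with $-\ln(1-\epsilon)\le2\epsilon$. For every codeword and every $t\in(0,1)$,
\begin{equation}
\label{hinge}
\bE_t\left[1+\frac{F}{\kappa}\right]_+\le P_t\{F>-\kappa\}+\frac{\bE_t[F]_+}{\kappa}\le\frac{K_1\epsilon}{t},
\qquad K_1\dfn\frac{2}{\mu}+\frac{\Lambda}{\kappa}.
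\end{equation}

We now use a bin as the input alphabet of longer codes. The generalized mutual information bound (see \cite{KS93}, \cite[Chapter 2]{SGSM20}) states that for every input distribution $Q$ and every $s\ge0$, the mismatch capacity is at least
$$\bE\ln\frac{e^{sd(X,Y)}}{\sum_{x'}Q(x')e^{sd(x',Y)}},\qquad(X,Y)\sim Q\times W.$$
Apply it to the $n$--fold channel, with $Q$ uniform over a bin. The mismatch capacity of that channel is at most $nC$, because appending a fixed letter to all the codewords does not affect decoding. Averaging over $\calS$ and $\calB$, we obtain
\begin{equation}
\label{gmi}
nC\ge\bE\ln|\calB|-\bE\ln\sum_{\bx'\in\calB}e^{s[d(\bx',\bY)-d(\bx_I,\bY)]}.
\end{equation}
The sum over the bin is controlled by its best wrong codeword: it is at most $1+Me^{sF}$. With $s=(\ln M)/\kappa$, its logarithm is at most $\ln2+[1+F/\kappa]_+\ln M$. Substituting (\ref{binsize}) and (\ref{hinge}) into (\ref{gmi}) yields
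\begin{equation}
\label{finite}
nC\ge\left(1-\frac{K_1\epsilon}{t}\right)\ln M-tn\ln|\calX|-\ln2.
\end{equation}

We may assume that $\overline{C}>0$. Fix $t$, and fix $\epsilon<t/K_1$. By Theorem 1, and since there are polynomially many types, codes of the kind just considered exist with rate at least $\overline{C}-o(1)$ along a subsequence of block lengths. Hence (\ref{finite}) gives
$$C\ge(1-K_1\epsilon/t)\overline{C}-t\ln|\calX|.$$
Letting $\epsilon\to0$ and then $t\to0$, we get $C\ge\overline{C}$. The reverse inequality is trivial, and the assertion on $P_e^*(n,R)$ follows from (\ref{above}).

\medskip\noindent{\it Part (b).}
Every output is reachable from every input, so $\overline{C}=C$ by part (a). The argument below uses a large minimum distance to sharpen the threshold, in the spirit of Tillich and Z\'emor \cite{TZ00}.

Call two input letters $a$ and $b$ equivalent if $d(b,\cdot)-d(a,\cdot)$ is constant. Let $\bar{d}(a)$ be the arithmetic mean of $d(a,\cdot)$ over $\calY$. The quantity $\gamma(a,b)-[\bar{d}(b)-\bar{d}(a)]$ is the maximum of $d(b,\cdot)-d(a,\cdot)$ minus its mean. It is zero for equivalent letters, and at least some constant $\gamma_0>0$ for inequivalent ones. For vectors of the same type, the terms $\bar{d}$ cancel, and so
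\begin{equation}
\label{dist}
\Gamma(\bx,\bx')\ge\gamma_0\,\nu(\bx,\bx'),
\end{equation}
where $\nu(\bx,\bx')$ is the number of coordinates at which the letters are inequivalent. Also, two vectors of the same type with $\nu=0$ tie at every output.

Given $R>C$, choose $t\in(0,1/2)$ so that
\begin{equation}
\label{choice}
t+h(t)+3t\ln|\calX|<R-C,
\end{equation}
and let $\theta=\min\{t,\mu\gamma_0t^3/(8\Lambda)\}$. Suppose that for infinitely many $n$, there is a code with $M\ge e^{nR}$ whose average success probability is at least $e^{-n\theta}$.

Keep the codewords with success probability at least $e^{-n\theta}/2$, of which there are at least $Me^{-n\theta}/2$, and among them keep those of the most frequent type. No two of these have $\nu=0$, since their success probabilities are positive. Each of them therefore has at most $e^{nh(t)}|\calX|^{tn}$ retained codewords within $\nu$--distance $tn$, including itself. A greedy selection gives a subcode of rate at least
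\begin{equation}
\label{rate}
R-t-h(t)-t\ln|\calX|-o(1),
\end{equation}
in which, by (\ref{dist}), $\Gamma(\bx,\bx')\ge\gamma_0tn$ for all distinct codewords.

Fix a codeword of this subcode, and let $v(\tau)=\bE_\tau[F]_+$. By (\ref{lead}), $v(t)\le\Lambda(n\theta+\ln2)/(2t)$. Applying (\ref{russo}) with $\phi(u)=[u]_+$, and using (\ref{slack}) on the event $\{F\ge0\}$, we get
\begin{equation}
-v'(\tau)\ge\mu\left[\gamma_0tnP_\tau\{F\ge0\}-v(\tau)\right].
\end{equation}
Integrate over $[t,2t]$. Both $v(\tau)$ and $P_\tau\{F\ge0\}$ are non--negative and non--increasing, so
$$v(t)\ge\mu t\left[\gamma_0tnP_{2t}\{F\ge0\}-v(t)\right].$$
Consequently, for all large $n$,
\begin{equation}
P_{2t}\{F\ge0\}\le\frac{2v(t)}{\mu\gamma_0t^2n}\le\frac{\Lambda}{\mu\gamma_0t^3}\left(\theta+\frac{\ln2}{n}\right)\le\frac{1}{4}.
\end{equation}
By (\ref{extract}), with $2t$ in place of $t$, some bin has average error probability at most $1/2$, and its rate falls short of (\ref{rate}) by at most $2t\ln|\calX|+o(1)$. In view of (\ref{choice}), this gives $\limsup_nR_n>C$, which contradicts $\overline{C}=C$. This proves Theorem 2. $\Box$

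\section{Discussion}

The random bins that suffice for the ensemble of \cite{Merhav14} cannot, by themselves, prove Theorem 1. Consider a channel whose input alphabet consists of two flags, $f_0$ and $f_1$, and two disjoint two--letter sets, $\calX_0$ and $\calX_1$. A flag is received intact or erased, each with probability $1/2$, and the other letters are received without noise. The metric of a flag is $0$ at the outputs it can produce and $-\infty$ elsewhere. On the other letters, $d(x,y)$ is $0$ if $x=y$, $-1$ if $x$ and $y$ are different letters of the same set, and $+1$ if they belong to different sets. Take as codewords all words made of $f_b$ followed by $n-1$ letters of $\calX_b$, for $b=0,1$. When the flag is received, decoding is correct. When it is erased, all $2^{n-1}$ codewords of the other half are rivals. A random partition into $e^{o(n)}$ bins thus leaves the error probability near $1/2$, whereas binning by the first letter reduces it to zero.

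The convention on ties does not affect (\ref{sc}). If ties are broken uniformly at random and the probability of correct decoding is $\alpha$, then $\alpha\le\Pr\{N_I(\bY)<L\}+1/(L+1)$. Theorem 1 then applies with $L=\lceil2/\alpha\rceil$ and with $\alpha/2$ in place of $\alpha$. The theorem also shows that lists of subexponential size do not increase the $\epsilon$--capacity.

Binning also shows how the mismatch capacity varies with the channel. Let $V$ be a channel with $(1-t)V(y|x)\le W(y|x)$ for all $x$ and $y$, where $0<t<1$. Then, for the same metric,
\begin{equation}
\label{cont}
C(V)\ge C(W)-t\ln|\calX|,
\end{equation}
where the argument of $C$ now indicates the channel. Indeed, let $\bY$ be the output of $W$. Keep each $Y_i$ with probability $(1-t)V(Y_i|x_i)/W(Y_i|x_i)$, and replace it by $*$ otherwise. The resulting vector has the law $P_t$ associated with $V$. By (F1), the error probability within the bin under $V$ is at most that of the whole code under $W$, and (\ref{extract}) gives (\ref{cont}). Neither (F1) nor (\ref{extract}) requires the metric to be finite--valued. Thus, for every metric, the mismatch capacity is locally Lipschitz among channels with a given pattern of zeros.

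Three questions are left open. First, we have not shown that $R_n$ converges when the gap condition fails. If $C<\overline{C}$ for some such channel and metric, then at rates strictly between the two, the optimal error probability tends to one along one subsequence of block lengths and to zero along another. Second, for channels with zeros, the bound (\ref{above}) on correct decoding is only polynomial in $n$. Third, we do not know whether the window of width $1/\ln n$ can be narrowed to $1/\sqrt{n}$, as in ML decoding. The tribes example of \cite{BL90} shows that general sets $\calA$ do require $\calD$ to have order $n/\ln n$ coordinates, so an improvement would have to use more of the structure of the code.

\section{Extension to Channels and Metrics with Memory}

The proof of Theorem 1 used only two features of the model: the outputs are independent given the input, and each output letter affects the score locally. Consider, then, a channel on the same finite alphabets for which, given $\bx$, the outputs are independent with laws $W_i(\cdot|\bx)$. These laws may depend on $i$ and on the entire input vector, provided that all their positive probabilities are at least a fixed $\mu\in(0,1/2]$. Let the metric be
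\begin{equation}
d(\bx,\by)=\sum_{i=1}^nd_i(\bx,\by),
\end{equation}
where $d_i$ takes values in $[-\infty,\infty)$ and depends only on the letters of $\bx$ and $\by$ within a fixed distance $r$ of position $i$. As before, $d(\bx,\by)$ is assumed finite whenever $\by$ is a possible output for $\bx$. This model includes channels with intersymbol interference and quantized outputs, decoded by a Viterbi algorithm designed for the wrong impulse response. The quantities $M^*(n,\epsilon)$, $R_n$ and the capacities are defined as in Section 3.

\begin{theorem}
Theorem 1 and Corollary 1 hold for this model, with a constant $K$ that depends only on $|\calX|$, $\mu$ and $r$.
\end{theorem}

\noindent{\it Proof.}
The first three steps of Section 4 are unchanged, with $\Omega_i$ taken to be the support of $W_i(\cdot|\bx)$. In the last step, let the label of a codeword record its private coordinates and all its letters within distance $2r$ of $\calD$. The number of labels is then at most
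\begin{equation}
|\calX|^{(4r+1)k}\left(n|\calX|^{4r+1}+1\right)^{\sqrt{n}/\mu},
\end{equation}
which affects only the constant $K$. Let $\bx$ and $\bx'$ share a bin, and let $\by,\by'\in\Omega$ agree outside $\calD$. If $i$ is within distance $r$ of $\calD$, then $\bx$ and $\bx'$ agree on the window of $d_i$, so $d_i(\bx',\cdot)-d_i(\bx,\cdot)$ vanishes at both $\by$ and $\by'$. For every other $i$, the vectors $\by$ and $\by'$ agree on the window of $d_i$. Hence
$$d(\bx',\by)-d(\bx,\by)=d(\bx',\by')-d(\bx,\by'),$$
as in (\ref{cancel}), and the rest of the proof is the same. Corollary 1 was deduced from Theorem 1 alone, so it carries over as well. $\Box$

\begin{thebibliography}{99}

\bibitem{AD76}
R.~Ahlswede and G.~Dueck, ``Every bad code has a good subcode: a local converse to the coding theorem,'' {\it Z.\ Wahrsch.\ Verw.\ Gebiete}, vol.~34, 1976.

\bibitem{KG21}
E.~Asadi Kangarshahi and A.~Guill\'en i F\`abregas, ``A single-letter upper bound to the mismatch capacity,'' {\it IEEE Trans.\ Inform.\ Theory}, vol.~67, 2021. arXiv:2004.01785.

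\bibitem{BL90}
M.~Ben-Or and N.~Linial, ``Collective coin flipping,'' in {\it Randomness and Computation}, S.~Micali, Ed., 1990.

\bibitem{BKKKL92}
J.~Bourgain, J.~Kahn, G.~Kalai, Y.~Katznelson and N.~Linial, ``The influence of variables in product spaces,'' {\it Israel J.\ Math.}, vol.~77, 1992.

\bibitem{CK81}
I.~Csisz\'ar and J.~K\"orner, ``Graph decomposition: a new key to coding theorems,'' {\it IEEE Trans.\ Inform.\ Theory}, vol.~27, 1981.

\bibitem{CN95}
I.~Csisz\'ar and P.~Narayan, ``Channel capacity for a given decoding metric,'' {\it IEEE Trans.\ Inform.\ Theory}, vol.~41, 1995.

\bibitem{Hui83}
J.~Y.~N.~Hui, {\it Fundamental Issues of Multiple Accessing}, Ph.D.\ dissertation, MIT, 1983.

\bibitem{KKL88}
J.~Kahn, G.~Kalai and N.~Linial, ``The influence of variables on Boolean functions,'' {\it Proc.\ 29th IEEE Symp.\ on Foundations of Computer Science}, 1988.

\bibitem{KS93}
G.~Kaplan and S.~Shamai (Shitz), ``Information rates and error exponents of compound channels with application to antipodal signaling in a fading environment,'' {\it AE\"U}, vol.~47, 1993.

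\bibitem{Lapidoth96}
A.~Lapidoth, ``Mismatched decoding and the multiple-access channel,'' {\it IEEE Trans.\ Inform.\ Theory}, vol.~42, 1996.

\bibitem{Margulis74}
G.~A.~Margulis, ``Probabilistic characteristics of graphs with large connectivity,'' {\it Probl.\ Peredachi Inform.}, vol.~10, 1974.

\bibitem{Marton86}
K.~Marton, ``A simple proof of the blowing-up lemma,'' {\it IEEE Trans.\ Inform.\ Theory}, vol.~32, 1986.

\bibitem{Merhav14}
N.~Merhav, ``Exact random coding error exponents of optimal bin index decoding,'' {\it IEEE Trans.\ Inform.\ Theory}, vol.~60, 2014.

\bibitem{MKLS94}
N.~Merhav, G.~Kaplan, A.~Lapidoth and S.~Shamai (Shitz), ``On information rates for mismatched decoders,'' {\it IEEE Trans.\ Inform.\ Theory}, vol.~40, 1994.

\bibitem{MG26}
F.~Molina and A.~Guill\'en i F\`abregas, ``Mismatch capacity under stochastic decoding,'' arXiv:2604.17964, 2026.

\bibitem{ODonnell14}
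R.~O'Donnell, {\it Analysis of Boolean Functions}, Cambridge University Press, 2014.

\bibitem{Russo81}
L.~Russo, ``On the critical percolation probabilities,'' {\it Z.\ Wahrsch.\ Verw.\ Gebiete}, vol.~56, 1981.

\bibitem{Scarlett26}
J.~Scarlett, ``Diagnosing the refuted mismatched decoding converse for binary-input channels,'' arXiv:2609.28109, 2026.

\bibitem{SGSM20}
J.~Scarlett, A.~Guill\'en i F\`abregas, A.~Somekh-Baruch and A.~Martinez, ``Information-theoretic foundations of mismatched decoding,'' {\it Found.\ Trends Commun.\ Inf.\ Theory}, vol.~17, 2020. arXiv:2003.11694.

\bibitem{SB15}
A.~Somekh-Baruch, ``A general formula for the mismatch capacity,'' {\it IEEE Trans.\ Inform.\ Theory}, vol.~61, 2015. arXiv:1309.7964.

\bibitem{SB18}
A.~Somekh-Baruch, ``Converse theorems for the DMC with mismatched decoding,'' {\it IEEE Trans.\ Inform.\ Theory}, vol.~64, 2018. arXiv:1805.10695.

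\bibitem{SB22}
A.~Somekh-Baruch, ``A single-letter upper bound on the mismatch capacity via multicast transmission,'' {\it IEEE Trans.\ Inform.\ Theory}, vol.~68, 2022. arXiv:2007.14322.

\bibitem{Talagrand94}
M.~Talagrand, ``On Russo's approximate zero-one law,'' {\it Ann.\ Probab.}, vol.~22, 1994.

\bibitem{TZ00}
J.-P.~Tillich and G.~Z\'emor, ``Discrete isoperimetric inequalities and the probability of a decoding error,'' {\it Combin.\ Probab.\ Comput.}, vol.~9, 2000.

\bibitem{Wolfowitz57}
J.~Wolfowitz, ``The coding of messages subject to chance errors,'' {\it Illinois J.\ Math.}, vol.~1, 1957.

\end{thebibliography}
\end{document}
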